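\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Evaporation of spatial solitons and long-lived bifocusing in Kerr media with a thermal lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fate of every finite-power beam in a one-dimensional Kerr medium with a diverging parabolic thermal lens, for arbitrary power and lens strength. Each beam ultimately propagates linearly, its accumulated Kerr interaction is bounded in terms of its power alone, and inputs correspond one-to-one to far-field amplitudes. Permanent solitons, including the double pulse previously reported for this model, therefore do not exist. Bifocusing nevertheless occurs as a transient. We construct finite-power solutions that keep a double-pulse profile over a distance exponentially large in the square of the power, with a pulse separation that grows logarithmically as the lens weakens.
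\end{abstract}

\maketitle

Absorbed light heats an optical material unevenly, and the temperature gradient turns the material into a lens. Under a uniform heat load this lens is parabolic, as is well documented for laser rods~\cite{koechner}. If the lens is diverging and the Kerr response is self-focusing, the two effects compete. In one transverse dimension the Kerr effect alone binds light into solitons, and one may ask whether they survive the lens and what shape they take.

The governing model is the cubic nonlinear Schr\"odinger equation with an expulsive quadratic potential. It was treated perturbatively in ref.~\cite{cari}. Dikand\'e~\cite{dik} then proposed a double-pulse solution, based on non-isospectral inverse scattering. The same equation describes matter-wave solitons on a potential hill. There Carr and Castin~\cite{carr} predicted, from variational, semiclassical and numerical arguments, that a soliton evaporates by tunnelling. Exact solitons are known when the nonlinear coefficient varies suitably along the propagation~\cite{liang}, and stationary states with slowly decaying tails in expulsive potentials have been studied recently~\cite{saka}.

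On the rigorous side, Carles~\cite{carles} constructed the wave operators. For a defocusing nonlinearity he also proved that all solutions of finite energy and variance become asymptotically linear. For a focusing nonlinearity this conclusion has been available, to our knowledge, only when the lens is strong relative to the input~\cite{carles,carles2}. Finite-power standing waves were excluded for the critical nonlinearity in refs.~\cite{jp,kw}, but results of that kind leave room for breathers and other nonstationary bound states. The answer depends on the medium, since a logarithmic nonlinearity does sustain solitons in the same potential~\cite{cs}.

Here we settle the question for the Kerr medium, with no restriction on the size, shape or smoothness of the input. After recalling the model we show that all beams become asymptotically linear, following the compactness and rigidity strategy of Kenig and Merle~\cite{km}. We then construct double-pulse beams and bound their lifetime from below.

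For a heat load $\rho$ and a conductivity $\kappa$, the even solutions of $\kappa T''=-\rho$ satisfy $T(0)-T(x)=\rho x^2/2\kappa$. In the conventions of ref.~\cite{dik} the index change is $\alpha x^2/2$, where $\alpha=\rho\beta/\kappa>0$ and $\beta$ is the thermo-optic coefficient. The paraxial field obeys
\begin{equation}
q_{xx}+2ikq_z+\left(\gamma|q|^2+\tfrac12\alpha x^2\right)q=0, \label{phys}
\end{equation}
with $\gamma=k^2cn_2/2\pi>0$. The power $P=\int|q|^2dx$ is conserved.

The double pulse of ref.~\cite{dik} has modulus proportional to $|x|f\sech(\alpha fx^2+\ln 2f+\mathrm{const})$, where $f=f(z)\to0$ as $z\to\infty$. The substitution $y=f^{1/2}x$ shows that its power is $O(|f\ln f|^{1/2})$, which tends to zero. That expression therefore does not solve eq.~(\ref{phys}), and a different approach is needed.

Put $\ell=(2/\alpha)^{1/4}$, $\zeta=k\ell^2$ and $q=\ell^{-1}(2/\gamma)^{1/2}u(z/\zeta,x/\ell)$. Calling the new variables $t$ and $x$, we obtain
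\begin{equation}
iu_t=Hu-|u|^2u,\qquad H=\tfrac12(p^2-x^2), \label{nls}
\end{equation}
where $p=-i\partial_x$. The only remaining parameter is the reduced power
\begin{equation}
M=\|u\|^2,\qquad M^2=\gamma^2P^2/\sqrt{8\alpha}. \label{mass}
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_r$ for the norms of $L^2(\R)$ and $L^r(\R)$. With $\theta=\tanh t$, the linear propagator $U(t)=e^{-itH}$ is given by the lens formula
\begin{equation}
U(t)f(x)=\frac{e^{i\theta x^2/2}}{\sqrt{\cosh t}}\,\bigl(e^{-i\theta p^2/2}f\bigr)\Bigl(\frac{x}{\cosh t}\Bigr). \label{lens}
\end{equation}
Our results are the following.

{\em Theorem 1.} For every $M<\infty$, the solutions of eq.~(\ref{nls}) satisfy
\begin{equation}
S(M):=\sup_{\|u(0)\|^2\le M}\iint_{\R^2}|u|^4\,dx\,dt<\infty. \label{S}
\end{equation}
For each $u(0)\in L^2$ there are $u_\pm\in L^2$ with $\|u(t)-U(t)u_\pm\|\to0$ as $t\to\pm\infty$. Setting $\psi=e^{-ip^2/2}u_+$, one has
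\begin{equation}
\cosh t\,|u(t,y\cosh t)|^2\to|\psi(y)|^2\quad\text{in }L^1(dy) \label{far}
\end{equation}
as $t\to+\infty$. The map $u(0)\mapsto\psi$ is a norm-preserving bijection of $L^2$.

{\em Theorem 2.} As $\Lambda\to\infty$ there are smooth, compactly supported inputs of power $M=(4+o(1))\Lambda$, and numbers $d=(2+o(1))\ln\Lambda$, such that
\begin{equation}
\Bigl\|u(t)-e^{i\Lambda^2t/2}\Lambda\sum_\pm\sech(\Lambda x\pm d)\Bigr\|^2=o(M) \label{double}
\end{equation}
uniformly for $|t|\le\exp[(\pi/2-o(1))\Lambda^2]$. The same holds for the single pulse $\Lambda\sech\Lambda x$, with $M=(2+o(1))\Lambda$. In particular $\ln S(M)\ge(\pi/8-o(1))M^2$.

We begin with some standard estimates. The Strichartz inequalities~\cite[Lemma 2.2]{carles} bound $U(t)f$ in $L^6_{t,x}$ and in $L^4_tL^\infty_x$ by $C\|f\|$. Equation~(\ref{lens}) and interpolation give
\begin{equation}
\|U(t)f\|_4\le C|\sinh t|^{-1/4}\|f\|_{4/3}. \label{disp}
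\end{equation}
This kernel is square integrable in $t$. By Young's inequality and duality, the Duhamel integral maps $L^{4/3}_{t,x}$ into $L^4_{t,x}\cap C_tL^2_x$, and $U(t)$ maps $L^2$ into $L^4_{t,x}$. In particular, solutions are unique in $L^4_{t,x}$.

Set $V=|u|^2$, $F=Vu$ and $w=U(-t)u$, so that eq.~(\ref{nls}) reads
\begin{equation}
w_t=iU(-t)F. \label{duh}
\end{equation}
On an interval $I$ we have $\|F\|_{L^1_tL^2_x}\le|I|^{1/2}\|u\|_{L^6_{t,x}}^3$. A contraction in $L^6_{t,x}$ thus solves~(\ref{duh}) for a time depending only on $M$. Since $\|w\|$ is constant, the solution is global, and on every unit time interval
\begin{equation}
\|F\|_{L^2_{t,x}}+\|u\|_{L^4_tL^\infty_x}+\|u\|_{L^4_{t,x}}\le C. \label{loc}
\end{equation}
In the proof of Theorem 1, constants may depend on $M$ unless called absolute.

We shall use the Weyl operators $W(a,b)=e^{i(ap+bx)}$, which translate by $a$ and multiply by a phase. They obey Moyal's identity~\cite{folland}
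\begin{equation}
\iint|\langle f,W(a,b)g\rangle|^2da\,db=2\pi\|f\|^2\|g\|^2. \label{moyal}
\end{equation}
The operators $J_\pm=p\pm x$ satisfy $U(-t)J_\pm U(t)=e^{\pm t}J_\pm$. Hence $U(t)W(a,b)U(-t)$ is again a Weyl operator, and it maps solutions of~(\ref{nls}) to solutions. We call this symmetry a boost.

In the same way $U(-t)e^{ibx}U(t)=W(b\sinh t,b\cosh t)$. The map $(t,b)\mapsto(b\sinh t,b\cosh t)$ is injective for $b\ne0$ and has Jacobian $|b|$. So~(\ref{moyal}) gives
\begin{equation}
\iint|b|\,|\langle Uf,e^{ibx}Ug\rangle|^2db\,dt\le2\pi\|f\|^2\|g\|^2, \label{ot}
\end{equation}
an analogue of the bilinear estimate of Ozawa and Tsutsumi~\cite{ot}. Insert Duhamel's formula in both factors of $V=\bar uu$ and use Minkowski's inequality. On every unit time interval this yields
\begin{equation}
\|V\|_{L^2_t\dot H^{1/2}_x}\le\bigl(\|u\|+\|F\|_{L^1_tL^2_x}\bigr)^2\le C. \label{reg}
\end{equation}
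The intensity is thus smoother than the field. This lets us define the asymptotic distributions of outgoing and incoming rays before knowing that the beam scatters.

{\em Lemma 1.} For each solution there are positive measures $\mu_\pm$ on $\R$, of total mass $\|u\|^2$, such that for all $t$ and $a$
\begin{equation}
\bigl|\langle u(t),e^{iaJ_\pm}u(t)\rangle-\hat\mu_\pm(ae^{\pm t})\bigr|\le C|a|^{1/2}, \label{char}
\end{equation}
where $\hat\mu(a)=\int e^{ia\xi}d\mu(\xi)$.

To prove this, put $a'=ae^{-t}$. Then $\langle w,e^{iaJ_+}w\rangle=\langle u,e^{ia'J_+}u\rangle$, and by~(\ref{duh}) its time derivative is
\[
i\bigl\langle u,[V(\cdot+a')-V]e^{ia'J_+}u\bigr\rangle .
\]
The modulus of this expression is at most $C|a'|^{1/2}\|V\|_{\dot H^{1/2}}\|u\|_4^2$. By~(\ref{loc}) and~(\ref{reg}), its integral over $[t,\infty)$ is at most $C|ae^{-t}|^{1/2}$. So $\langle w,e^{iaJ_+}w\rangle$ converges at this rate, locally uniformly in $a$. The limit is continuous and positive definite, and Bochner's theorem provides $\mu_+$. Replacing $a$ by $ae^t$ gives~(\ref{char}). The limit $t\to-\infty$ gives $\mu_-$ in the same way.

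A beam that never radiates would follow a single ray in both directions. The central step is to exclude this.

{\em Lemma 2.} If $\mu_+$ and $\mu_-$ are each supported at one point, then $u=0$.

A boost translates $\mu_\pm$ by $b\mp a$, so we may place both points at the origin. Then~(\ref{char}) gives $\|(e^{iaJ_\pm}-1)u(t)\|\le C|a|^{1/4}$. Since $e^{2iax}$ equals $e^{iaJ_+}e^{-iaJ_-}$ up to a phase $1+O(a^2)$, the same bound holds for $e^{2iax}-1$ when $|a|\le1$. Averaging its square over $|a|<1/R$, we find
\begin{equation}
\tau(R):=\sup_t\|1_{|x|>R}\,u(t)\|\le CR^{-1/4}. \label{poly}
\end{equation}

We now improve this to Gaussian decay. The idea, taken from refs.~\cite{kpv,ktv}, is to express outgoing waves through the future and incoming waves through the past. We implement it with the entire function $B(\xi)=\pi^{-1/2}\int_{-\infty}^\xi e^{-r^2}dr$.

For real $\xi$ and $\lambda\ge0$ one has $|B(\xi+i\lambda)|\le e^{\lambda^2}B(\xi)$, and $B(\xi)\le e^{-\xi^2}$ if $\xi<0$. For $0\le\theta\le1$, the symbol $m(\xi)=B(\xi)e^{i\theta\xi^2/2}$ therefore satisfies
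\[
|m(\xi+i\lambda)|\le e^{\lambda^2}B(\xi)e^{-\theta\lambda\xi}\le e^{5\lambda^2/4}.
\]
Since $e^{\lambda x}m(p)e^{-\lambda x}=m(p+i\lambda)$, the operator $1_{x>R}\,m(p)1_{x<5R/6}$ has norm at most $e^{5\lambda^2/4-\lambda R/6}$. Choosing $\lambda=R/15$ and inverting~(\ref{lens}), we get for all $s\ge0$
\begin{equation}
\bigl\|1_{x>R}B(p)U(-s)1_{x<R_s}\bigr\|\le e^{-R^2/180}, \label{prop}
\end{equation}
where $R_s=\frac56R\cosh s$.

Let $R\ge1$ and $L=\lceil R^2\rceil$. Apply $1_{x>R}B(p)$ to
\[
u(0)=U(-L)u(L)-i\int_0^LU(-s)F(s)\,ds,
\]
and split $u(L)$ and $F(s)$ at $x=R_L$ and $x=R_s$ respectively. By~(\ref{prop}) and~(\ref{loc}), the left parts contribute at most $CLe^{-R^2/180}$. The right part of $u(L)$ contributes at most $\tau(R_L)\le Ce^{-R^2/4}$. On $n\le s\le n+1$, the right part of $F$ has $L^{4/3}_{t,x}$ norm at most
\[
\Bigl(\tau(R_n)^2\int_n^{n+1}\|u\|_\infty^2ds\Bigr)^{3/4}\le C\tau(R_n)^{3/2}.
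\]
The complementary piece $1-B(p)=B(-p)$ is treated identically with $s\le0$. The region $x<-R$ follows by reflection, and other times by translation. Altogether
\[
\tau(R)\le C\sum_{n\ge0}\tau(\tfrac56R\cosh n)^{3/2}+Ce^{-R^2/200}.
\]

The function $\sigma(R)=\sup_{r\ge R}r^{1/8}\tau(r)$ tends to zero by~(\ref{poly}). Since $\sum_n(\cosh n)^{-3/16}$ converges, it obeys
\[
\sigma(R)\le C_1\sigma(5R/6)^{3/2}+C_1e^{-R^2/300}
\]
for some $C_1\ge1$. Choose $\delta>0$ with $C_1\delta^{3/50}\le\frac12$. Then choose $R_*\ge1$ with $\sigma(R_*)\le\delta$ and $2C_1e^{-R_*^2/300}\le\delta$. Because $3/2=(6/5)^2+3/50$, induction gives $\sigma(R)\le\delta^{(R/R_*)^2}$ at all points $R=(6/5)^nR_*$. Hence, for some $c>0$,
\begin{equation}
\tau(R)\le Ce^{-cR^2}. \label{gauss}
\end{equation}

A Carleman estimate now forces $u$ to vanish, in the spirit of refs.~\cite{fh,ekpv}. Let $\langle x\rangle=(1+x^2)^{1/2}$ and $\phi=\lambda\langle x\rangle$, with $\lambda\ge4$. Then $e^\phi(\partial_t+iH)e^{-\phi}=\partial_t+iK-A$, where
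\[
K=\tfrac12(p^2-\phi'^2-x^2),\qquad A=\tfrac12(p\phi'+\phi'p)
\]
are symmetric. For smooth, rapidly decaying $f(t,x)$, expanding the square gives
\begin{equation}
\int\|(\partial_t+iK-A)f\|^2dt\ge\int\langle f,i[K,A]f\rangle dt. \label{carl}
\end{equation}
The commutator is
\begin{align*}
\langle f,i[K,A]f\rangle&=Q(f)+\int\bigl(x\phi'-\tfrac14\phi''''\bigr)|f|^2dx,\\
Q(f)&=\int\phi''\bigl(|f_x|^2+\phi'^2|f|^2\bigr)dx,
\end{align*}
with $\phi''=\lambda\langle x\rangle^{-3}$ and $|\phi''''|\le12\lambda\langle x\rangle^{-5}$.

Expanding $\int\phi''|f_x+\phi'f|^2\ge0$ shows that $Q(f)\ge\lambda^2\int(1-3x^2)\langle x\rangle^{-6}|f|^2$. Also $Q(f)\ge\lambda^3\int x^2\langle x\rangle^{-6}|f|^2$ by definition. Adding the two bounds,
\begin{equation}
2Q(f)\ge\lambda^2\int\langle x\rangle^{-4}|f|^2dx. \label{unc}
\end{equation}
In particular the term containing $\phi''''$ is at most $6Q(f)/\lambda$ in modulus.

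Now let $f=e^\phi u$, and apply~(\ref{carl}) to $h(t)f$ with real $h\in C_c^\infty$. To justify this, mollify $hu$ in $(t,x)$. By~(\ref{gauss}), the commutator of the mollifier with $x^2$ tends to zero in the weighted norm. Moreover $\|e^\phi F\|^2\le\|f\|^2\|u\|_\infty^4$ is locally integrable in $t$. Lower semicontinuity then shows that $h^2Q(f)$ is integrable and that
\begin{multline}
\int h^2\Bigl[\Bigl(1-\frac6\lambda\Bigr)Q(f)+\int x\phi'|f|^2dx\Bigr]dt\\
\le2\int\bigl(h^2\|e^\phi F\|^2+h'^2\|f\|^2\bigr)dt. \label{carl2}
\end{multline}

It remains to absorb the Kerr term. Let $M_n$ be the power in $I_n=[n,n+1]$, so that $M_n\le C\langle n\rangle^{-2}$ by~(\ref{gauss}). The function $G=e^{-\phi}|f|^2=|u||f|$ satisfies $|G_x|\le|u|(2|f_x|+|\phi'f|)$. From $\sup_{I_n}G\le\int_{I_n}(G+|G_x|)$ and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{I_n}e^{2\phi}|u|^6&\le M_n\sup_{I_n}G^2\\
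&\le CM_n^2\int_{I_n}\bigl(|f_x|^2+\phi'^2|f|^2+|f|^2\bigr).
\end{align*}
Summing over $n$ and using~(\ref{unc}) gives $\|e^\phi F\|^2\le CQ(f)/\lambda$, with $C$ independent of $\lambda$.

Fix $\lambda$ so large that $Q(f)/2$ remains on the left of~(\ref{carl2}) after absorption. By~(\ref{unc}), $Q(f)/2+\int x\phi'|f|^2\ge\|f\|^2\ge\|u\|^2$. Thus
\[
\|u\|^2\int h^2dt\le2\sup_t\|f(t)\|^2\int h'^2dt,
\]
and the supremum is finite by~(\ref{gauss}). Replacing $h(t)$ by $h(t/L)$ and letting $L\to\infty$ gives $u=0$. This proves Lemma 2.

To prove Theorem 1 we show that a failure of~(\ref{S}) would produce a solution forbidden by Lemma 2. Let $X_n$ and $X_n^0$ be the norms of $u$ and $U(t)u(0)$ in $L^4([n,n+1]\times\R)$. By~(\ref{disp}), for $|n|\le N$,
\[
X_n\le X_n^0+C_0\sum_{|n'|\le N}e^{-|n-n'|/4}X_{n'}^3,
\]
with $C_0$ absolute. Call $n$ active if $X_n>\epsilon_0$, where $\epsilon_0$ is a small absolute constant. On taking $\ell^4$ norms, the inactive terms are absorbed on the left and each active term is bounded by~(\ref{loc}). So $\iint|u|^4$ is bounded in terms of $M$ and the number of active integers. If $S(M)=\infty$, then for each integer $j\ge1$ there is a solution $u_j$, of power at most $M$, with more than $4j^2M^2$ active integers.

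For any solution define the boost-invariant quantities
\begin{align*}
N_\pm(t,R)&=\int\frac{e^{-a^2/2}}{\sqrt{2\pi}}\,|\langle u(t),e^{iaJ_\pm/R}u(t)\rangle|^2da,\\
\mathcal N_\pm(s)&=\iint\exp\bigl[-\tfrac12e^{2s}(\xi-\xi')^2\bigr]d\mu_\pm(\xi)d\mu_\pm(\xi').
\end{align*}
Lemma 1 gives
\begin{equation}
N_\pm(t,R)=\mathcal N_\pm(\pm t-\ln R)+O(R^{-1/2}). \label{NN}
\end{equation}
The functions $\mathcal N_\pm$ are nonincreasing, with values in $[0,M^2]$. For each sign, the differences $\mathcal N_\pm(\pm n-j)-\mathcal N_\pm(\pm n+j)$ therefore sum over $n$ to at most $2jM^2$. So $u_j$ has an active integer at which both differences are at most $1/j$. Translate time so that this integer is $0$. By~(\ref{NN}), for fixed $t$ and $R<R'$,
\begin{equation}
\limsup_{j\to\infty}\bigl[N^{(j)}_\pm(t,R')-N^{(j)}_\pm(t,R)\bigr]\le CR^{-1/2}. \label{gap}
\end{equation}

Next we locate a fixed amount of power in $u_j(0)$. Duhamel's formula, on the subinterval $[0,t]$ where the $L^4$ norm equals $\epsilon_0$, gives $X_0^0\ge\epsilon_0/2$. With $\mathcal A(a,b)=\langle u_j(0),W(a,b)u_j(0)\rangle$, Plancherel's theorem gives
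\[
2\pi(X_0^0)^4=\int_0^1\!\!\int|\mathcal A(b\sinh t,b\cosh t)|^2db\,dt.
\]
The regions $|b|<\delta$ and $|b|>1/\delta$ contribute $O(\delta M^2)$, the latter by~(\ref{ot}). Fix $\delta$ small and change variables in the remaining region. For some $c>0$ independent of $j$ we obtain
\begin{align*}
c&\le\iint e^{-(a^2+b^2)/2}|\mathcal A|^2da\,db\\
&=\iint|\langle W(a,b)g,u_j(0)\rangle|^4da\,db,
\end{align*}
where $g=\pi^{-1/4}e^{-x^2/2}$. The equality is Plancherel's theorem for the Husimi function $|\langle Wg,u_j(0)\rangle|^2$, whose symplectic Fourier transform has modulus $2\pi|\mathcal A|e^{-(a^2+b^2)/4}$. By~(\ref{moyal}), the last integral is at most $2\pi M\sup|\langle Wg,u_j(0)\rangle|^2$. After a boost, $|\langle g,u_j(0)\rangle|$ is therefore bounded away from zero.

We now pass to the limit. By~(\ref{duh}) and~(\ref{loc}), the functions $w_j=U(-t)u_j$ are bounded and equicontinuous in $L^2$. Along a subsequence, $u_j(t)\rightharpoonup u(t)$ for every $t$, and $u(0)\ne0$.

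For $0\le\chi\in C_c^\infty$ and a bounded interval $I$, the operator $\int_IU(-t)\chi(x)U(t)dt$ is compact. Indeed, Fourier expansion of $\chi$ and the change of variables used in~(\ref{ot}) write it as $\iint\varrho(a,b)W(a,b)da\,db$ with $\varrho\in L^1$. Approximating $\varrho$ by functions in $L^1\cap L^2$ approximates this operator by Hilbert--Schmidt ones. Compactness and equicontinuity give $u_j\to u$ in $L^2_{\rm loc}(\R^2)$. By~(\ref{loc}), $F_j\rightharpoonup|u|^2u$ in $L^2(I\times\R)$, so $u$ is a solution.

The quantity $N_\pm(t,R)$ is the expectation of $\exp[-(J_\pm\otimes1-1\otimes J_\pm)^2/2R^2]$ in the state $u(t)\otimes u(t)$. The bracket in~(\ref{gap}) is thus the expectation of a bounded nonnegative operator, and it is weakly lower semicontinuous. Hence the bound~(\ref{gap}) holds for $u$. Letting $R'\to\infty$ and using~(\ref{NN}), we get
\[
\|u\|^4-\mathcal N_\pm(\pm t-\ln R)\le CR^{-1/2}
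\]
for all $t$ and $R$. Take $t=\pm\ln R$ and let $R\to\infty$. Then $\mathcal N_\pm(0)=\|u\|^4$, which means that each of $\mu_\pm$ is supported at one point. This contradicts Lemma 2 and proves~(\ref{S}).

Now $F\in L^{4/3}(\R^2)$ for every solution, so $w(t)$ has limits $u_\pm$ of the same norm. Equation~(\ref{far}) follows from~(\ref{lens}). Conversely, for any $u_+\in L^2$ the equation
\[
u(t)=U(t)u_+-i\int_t^\infty U(t-s)F(s)\,ds
\]
has a unique small solution in $L^4([t_0,\infty)\times\R)$ for large $t_0$, by contraction. It extends to a global solution, which gives surjectivity. By~(\ref{S}) every solution is small in this space for large $t_0$, which gives injectivity. Theorem 1 is proved.

We turn to the double pulse. We first construct a stationary solution of infinite power with exponentially weak tails, and then cut the tails off. Fix $0<\eta<1/10$ and let $\epsilon=\Lambda^{-2}\to0$. From here on, constants may depend on $\eta$ but not on $\Lambda$.

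The field $v=e^{i\Lambda^2t/2}\Psi(x)$, with $\Psi(x)=\Lambda\Phi(\Lambda x)$, solves~(\ref{nls}) if
\begin{equation}
\Phi''=\nu^2\Phi-2\Phi^3,\qquad\nu^2=1-\epsilon^2y^2. \label{ode}
\end{equation}
The energy $E=\Phi'^2-\nu^2\Phi^2+\Phi^4$ obeys $E'=2\epsilon^2y\Phi^2$. We consider even solutions with $\Phi(0)=s\in[\epsilon^2,\epsilon^{1/2}]$ and select $s$ by shooting.

While $\Phi\le\eta$ and $0\le y\le3\ln(1/\epsilon)$, we have $(1-\eta)^2\le\Phi''/\Phi\le1$. Comparison gives
\[
(1-\eta)\tanh[(1-\eta)y]\le\Phi'/\Phi\le\tanh y.
\]
So $\Phi$ rises to the value $\eta$ at a point $y_0$ with
\begin{equation}
\ln(\eta/s)\le y_0\le(1-\eta)^{-1}\ln(2\eta/s), \label{y0}
\end{equation}
and $E(y_0)\to0$. By continuous dependence, $\Phi$ has a maximum at some $d=y_0+O(1)$, and $\Phi(d+\cdot)\to\sech$ in $C^2_{\rm loc}$, uniformly in $s$. It returns to $\eta$ at a point $y_1=d+O(1)$ that depends continuously on $s$. At this point $r=-\Phi'/\Phi$ tends to $(1-\eta^2)^{1/2}$, and so lies in the strip
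\begin{equation}
(1-\eta)\nu<r<2. \label{strip}
\end{equation}

Follow the solution on $[y_1,Y]$, where $Y=(1-\eta)/\epsilon$. On this interval $\nu^2\ge2\eta-\eta^2$. Within the strip, $0<\Phi\le\eta$ and $r'=r^2-\nu^2+2\Phi^2$. Thus $r'>0$ on the upper edge, while on the lower edge
\[
[r-(1-\eta)\nu]'\le-(2\eta-\eta^2)^2+2\eta^2+O(\epsilon)<0.
\]
The values of $s$ for which the first exit occurs before $Y$, through the upper or the lower edge, therefore form two disjoint open sets.

Up to the exit, $\Phi\le Ce^{-c|y-d|}$ for $y\ge0$. Hence, for $y\ge y_1$,
\begin{equation}
c\epsilon^2d\le E(y)+s^2-s^4\le C\epsilon^2d. \label{en}
\end{equation}
So $E<0$ when $s=\epsilon^{1/2}$, and $E>0$ when $s=\epsilon^2$. But $E=\Phi^2(r^2-\nu^2+\Phi^2)$ is positive on the upper edge and negative on the lower edge. Neither open set is thus the whole interval, and by connectedness some $s$ belongs to neither.

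For this $s$, integrating~(\ref{strip}) and using $\int_0^{1/\epsilon}\nu\,dy=\pi/4\epsilon$ gives
\[
\Phi(Y)+|\Phi'(Y)|\le e^{-(\pi/4-2\eta)/\epsilon}.
\]
In particular $E(Y)$ is exponentially small, and~(\ref{en}) shows that $s^2$ is comparable to $\epsilon^2d$. By~(\ref{y0}), the ratio $d/\ln(1/\epsilon)$ lies between $1-o(1)$ and $(1-\eta)^{-1}+o(1)$.

The single pulse is obtained by the same argument with $d=0$ and $|s-1|\le\epsilon$. In that case~(\ref{en}) is replaced by $E=s^4-s^2+O(\epsilon^2)$, which again has opposite signs at the two endpoints.

Between $Y$ and $(1+\eta)/\epsilon$ we have $|\Phi''|\le|\Phi|$ as long as $|\Phi|\le\eta$. So $|\Phi|+|\Phi'|$ grows by at most $e^{2\eta/\epsilon}$ and stays exponentially small. Beyond that point put $\omega=(\epsilon^2y^2-1)^{1/2}$ and $\vartheta=\omega'/\omega^2$, which decreases from $O(\epsilon)$ to zero. Equation~(\ref{ode}) gives
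\[
(E/\omega+\vartheta\Phi\Phi')'=-3\vartheta\Phi^4+\vartheta'\Phi\Phi'.
\]
Since $|\Phi\Phi'|\le E/2\omega$, Gronwall's inequality shows that $E/\omega$ grows by at most a constant factor. In terms of $\Psi$, for large $\Lambda$ and all $|x|\ge\Lambda$,
\begin{equation}
|x|\Psi^2+\Psi'^2/|x|\le\Gamma:=e^{-(\pi/2-9\eta)\Lambda^2}. \label{tail}
\end{equation}
On $|x|\le\Lambda$, dominated convergence shows that $\Psi$ differs from the sech profile of Theorem 2 by $o(\Lambda^{1/2})$ in $L^2$. Also $\|\Psi\|_4^4$ is comparable to $\Lambda^3$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We launch
\[
u(0)=\chi(x/R)\Psi,\qquad\ln R=1/\Gamma.
\]
By~(\ref{tail}), its power outside $|x|\le\Lambda$ is at most $3$. We must show that the discarded part takes a time of order $\ln R$ to be felt.

Since $J_+-J_-=2x$, this part equals $\sum_{j\ge1}(f_j^+-f_j^-)$, where
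\[
f_j^\pm=\frac{\chi(x/2^jR)-\chi(x/2^{j-1}R)}{2x}\,J_\pm\Psi.
\]
We have $J_\mp J_\pm\Psi=(2H\mp i)\Psi=(2\Psi^2-\Lambda^2\mp i)\Psi$. So~(\ref{tail}) gives $\|f_j^\pm\|\le C$ and $\|J_\mp f_j^\pm\|\le C\Lambda^2/2^jR$. Because $J_\pm=e^{\mp ix^2/2}pe^{\pm ix^2/2}$, the Gagliardo--Nirenberg inequality takes the form $\|f\|_4\le C\|f\|^{3/4}\|J_\pm f\|^{1/4}$. Using $\|J_\pm U(t)f\|=e^{\pm t}\|J_\pm f\|$ and summing over $j$,
\[
\|U(t)(\Psi-u(0))\|_4\le C(\Lambda^2e^{|t|}/R)^{1/4}.
\]

The field $v$ obeys Duhamel's formula as a tempered distribution. The solution $u$ is continuous in $H^1$, since its input is smooth and compactly supported~\cite[Corollary 2.6]{carles}. So $D(t)=\|u(t)-v(t)\|_4$ is continuous. For $t\ge0$ and as long as $D\le1$, eq.~(\ref{disp}) gives
\[
D(t)\le C\Bigl(\frac{\Lambda^2e^t}R\Bigr)^{1/4}+C\Lambda^{3/2}\int_0^t\frac{D(t')\,dt'}{(t-t')^{1/4}}.
\]
Multiply by $e^{-C_2\Lambda^2t}$ and take the supremum in $t$. For $C_2$ large the integral is absorbed, and $D(t)\le C\Lambda^{1/2}R^{-1/4}e^{C_2\Lambda^2t}$. By continuity and time reversal,
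\[
D(t)\le C\Lambda^{1/2}R^{-1/8}\quad\text{for}\quad|t|\le(8C_2\Lambda^2\Gamma)^{-1}.
\]
H\"older's inequality makes $u-v$ smaller than any power of $1/\Lambda$ in $L^2([-\Lambda,\Lambda])$. Conservation of power then leaves at most $3+o(1)$ outside this interval. Letting $\eta\to0$ sufficiently slowly with $\Lambda$ gives~(\ref{double}) and its single-pulse version. Integrating $\|u(t)\|_4^4\ge c\Lambda^3$ over this time interval for the single pulse gives the lower bound on $S(M)$. Theorem 2 is proved.

In physical units, Theorem 2 concerns the regime $\alpha\ll\gamma^4P^4$. The two pulses are in phase, and their mutual attraction balances the expulsion by the lens. Their separation $\Delta x$ and the distance $z_*$ over which they persist satisfy
\begin{align}
\Delta x&=(1+o(1))\,\frac{8}{\gamma P}\ln\frac{\gamma^4P^4}{\alpha},\\
z_*&\ge\zeta\exp\Bigl[\Bigl(\frac{\pi}{32}-o(1)\Bigr)\frac{\gamma^2P^2}{\sqrt{8\alpha}}\Bigr].
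\end{align}
The pulses thus lie further apart in a weaker lens, which is the trend described in ref.~\cite{dik}. The exponent is twice the semiclassical action under the barrier, in line with the tunnelling picture of ref.~\cite{carr}.

Theorem 1 shows that all such self-trapping ends. By~(\ref{far}), the power in any window of width $o(e^{z/\zeta})$ tends to zero, wherever the window is placed. This excludes stationary, moving and breathing solitons with any number of peaks. On the other hand, each prescribed far-field amplitude, two-lobed or otherwise, is produced by exactly one input. The proof does not use the sign of $n_2$.

Two questions remain open. The compactness argument gives no explicit upper bound on $S(M)$, so we do not know whether the exponent $\pi M^2/8$ is optimal. Also, the inputs of Theorem 2 are specially prepared, with faint but very wide tails, and we have not studied their stability.

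\end{document}
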